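\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Conditions for Convergence and Summability of the Method of Reflections in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the Method of Reflections for Dirichlet problems outside finitely or infinitely many balls in $\R^3$. For the screened Poisson equation, H\"ofer and Vel\'azquez proved convergence when the capacity density lies below a constant depending on a separation parameter $\kappa>1$ and on a bound for the radii. We remove the bound on the radii and determine the optimal constant at both ends of the range of $\kappa$. It is asymptotic to $\frac18(\log\log\frac1{\kappa-1})^{-2}$ as $\kappa\to1$, and its limit as $\kappa\to\infty$ is given by a packing density. For the Poisson equation and finitely many balls, the method converges if and only if the limit set of the inversions in the spheres has dimension less than $1/2$. For both equations we characterize the configurations whose series is uniformly summable. Finally, Borel summation yields the solution for every configuration, also for the Stokes equations, and we find its optimal rate for separated balls.
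\end{abstract}

\section{Introduction}

This paper deals with the Dirichlet problems
\begin{equation}\label{eq:poisson}
-\Delta u+\xi^{-2}u=f\ \text{ in }\R^3\setminus K,\qquad u=0\ \text{ in }K,
\end{equation}
and
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla p=f,\quad \nabla\cdot u=0\ \text{ in }\R^3\setminus K,\qquad u=0\ \text{ in }K.
\end{equation}
The set $K=\bigcup_{i\in I}B_i$ is the union of at least two and at most countably many pairwise disjoint closed balls, with centers $x_i$ and radii $r_i$. Equation \eqref{eq:poisson} is the screened Poisson equation if $0<\xi<\infty$, and the Poisson equation if $\xi=\infty$.

The Method of Reflections expands the solution in a series whose terms involve only problems for a single ball. H\"ofer and Vel\'azquez \cite{HV18} gave sufficient conditions under which this series converges, or can at least be summed. Our aim is to replace these conditions by sharp ones.

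\subsection{The Method of Reflections}

Let $H=H^1(\R^3)$ if $\xi<\infty$, and $H=\dot H^1(\R^3)=\{v\in L^6:\nabla v\in L^2\}$ if $\xi=\infty$. For \eqref{eq:stokes} we put $\xi=\infty$ and let $H$ consist of the divergence free fields in $\dot H^1(\R^3;\R^3)$. In each case
\[
\|v\|^2=\int_{\R^3}|\nabla v|^2+\xi^{-2}|v|^2 .
\]
Sources $f$ belong to the dual space $H^*$, with norm $\|\cdot\|_*$, and $G_0\colon H^*\to H$ is the Riesz isometry. Let $V_i=\{v\in H: v=0\text{ a.e.\ in }B_i\}$ and $V=\bigcap_iV_i$. We write $P$ and $Q_i$ for the orthogonal projections onto $V$ and $H_i:=V_i^\perp$. The weak solution of the Dirichlet problem is $u=PG_0f$. The function $Q_iv$ equals $v$ in $B_i$ and solves the homogeneous equation outside $B_i$.

The reflections are defined by
\[
\Phi_0=G_0f,\qquad \Phi_{1,i}=-Q_i\Phi_0,\qquad \Phi_{k+1,i}=-Q_i\sum_{j\ne i}\Phi_{k,j},\qquad \Phi_k=\sum_i\Phi_{k,i}.
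\]
As observed in \cite{HV18}, the partial sums are
\begin{equation}\label{eq:Psi}
\Psi_N:=\sum_{k=0}^N\Phi_k=(1-L)^N\Phi_0,\qquad L=\sum_iQ_i .
\end{equation}
We say that \emph{the method converges} if for every $f$ the $\Phi_k$ exist and $\Psi_N\to u$ in $H$.

Put $d_i=\inf_{j\neq i}|x_i-x_j|$. The results of \cite{HV18} involve the capacity density
\[
\mu_0=\sup_i r_id_i^{-3}
\]
and the following condition with a parameter $\kappa>1$.

\begin{condition}\label{cond}
$d_i\ge2\kappa r_i$ for all $i\in I$.
\end{condition}

Assume Condition \ref{cond}, $\xi<\infty$, and $r_i\le\alpha\xi$ for all $i$. By \cite[Theorem 1.1]{HV18}, the method converges geometrically if $\mu_0\xi^2<C_0(\alpha,\kappa)$, for an unspecified constant $C_0$. By \cite[Theorem 1.2]{HV18}, suitably weighted partial sums converge geometrically whenever $\mu_0<\infty$. For $\xi=\infty$ and $\mu_0<\infty$, \cite[Theorems 1.3 and 1.6]{HV18} give convergence, without a rate, once $Q_i$ is replaced by $\gamma e^{-|x_i|}Q_i$ with small $\gamma$.

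Orthogonal projections were first used in this context by Luke \cite{Luk89}. For the Poisson equation and finitely many balls, Traytak \cite{Tra06} found a sufficient condition for convergence and a different necessary one. Divergence for the Stokes equations was observed numerically in \cite{IB01}. For finitely many particles, the sequential and the averaged form of the method always converge \cite{LLS21}, and coarse corrections were introduced in \cite{CGHS19}. Recently Park \cite{Par26} bounded the spectrum of $L$ in terms of the number and the separation of the holes, and constructed a scalable two-level preconditioner. The boundary conditions of freely moving particles are treated in \cite{Hof21}.

\subsection{The Main Result for the Screened Poisson Equation}

Let $C_*(\kappa)$ be the supremum of all $c\ge 0$ such that the method converges for \eqref{eq:poisson} whenever Condition \ref{cond} holds and $\mu_0\xi^2\le c$. By scaling, $C_*(\kappa)$ does not depend on $\xi<\infty$. No bound on the radii is imposed. We abbreviate
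\[
\tau=\sqrt{1-\kappa^{-2}},\qquad \ell=\log\log(4/\tau)>0 .
\]
We also need the packing constant
\[
\Theta=\sup_X\sum_{x\in X\cap[0,1)^3}\dist(x,X\setminus\{x\})^3,
\]
where $X$ runs through the locally finite $\mathbb Z^3$-periodic subsets of $\R^3$. The face centered cubic lattice and a comparison of volumes give $\sqrt2\le\Theta\le6/\pi$.

\begin{theorem}\label{thm:screened}
Consider \eqref{eq:poisson} with $\xi<\infty$.
\begin{enumerate}[(i)]
\item For every $\eta\in(0,1)$ there is $C_\eta>0$ with the following property. If Condition \ref{cond} holds with some $\kappa>1$, and
\begin{equation}\label{eq:small}
8\mu_0\xi^2\le\frac{1-\eta}{(\ell+C_\eta)^{2}},
\end{equation}
then $\|\Psi_N-u\|\le(1-\tau/54)^N\|f\|_*$ for all $f$ and $N$. Here $\tau$ cannot be replaced by a quantity of larger order as $\kappa\to1$.
\item For $\kappa$ close to $1$ there are three equal balls satisfying Condition \ref{cond} and $8\mu_0\xi^2\le(\ell-3)^{-2}$, and a source $f$, such that $\Psi_N$ is unbounded in $H^1(\R^3\setminus K)$.
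\item The optimal constant satisfies
\[
\lim_{\kappa\to1}\Big(\log\log\frac1{\kappa-1}\Big)^2C_*(\kappa)=\frac18,
\qquad
\lim_{\kappa\to\infty}C_*(\kappa)=\frac1{4\pi\Theta}.
\]
If only configurations with equal radii are admitted, the first limit is the same and the second is $1/(4\sqrt2\,\pi)$.
\end{enumerate}
\end{theorem}

The double logarithm has a simple origin. The gap between two nearly touching balls of radius $r$ acts like an additional particle with capacity of order $r\log(1/\tau)$. Two such gaps can be at distance about $r$, and then their interaction is of order $e^{-r/\xi}\log(1/\tau)$.

\subsection{The Main Result for the Poisson Equation}

Without screening there is an exact criterion for each configuration. Let $\sigma_i$ be the inversion in $\partial B_i$. A \emph{word} is a sequence $\omega=(i_1,\dots,i_k)$ in $I$ whose consecutive entries differ, and $|\omega|=k$ is its length. To it belongs the image ball $B_\omega=\sigma_{i_1}\cdots\sigma_{i_{k-1}}(B_{i_k})$, with radius $r_\omega$. The \emph{limit set} $\Lambda$ is the union of the sets $\bigcap_kB_{(i_1,\dots,i_k)}$ over all infinite words that use finitely many different letters. Let $D$ be the Hausdorff dimension of $\Lambda$.

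\begin{theorem}\label{thm:dim}
Consider \eqref{eq:poisson} with $\xi=\infty$ and an arbitrary configuration.
\begin{enumerate}[(i)]
\item The $\Psi_N$ exist and are bounded in $H$ for every $f$ if and only if $D\le1/2$.
\item If $D<1/2$, the method converges.
\item If $I$ is finite, the method converges if and only if $D<1/2$. Moreover,
\[
\sup_{\|f\|_*\le1}\|\Psi_N-u\|=\rho^N,\qquad \rho=\limsup_{k\to\infty}\Big(\sum_{|\omega|=k}r_\omega^{1/2}\Big)^{1/k}.
\]
\end{enumerate}
\end{theorem}

The proof identifies the reflections with a Poincar\'e series of image charges. Such series are classical, see for instance \cite{Mis63}. The dimension $(n-2)/2$ is also the known threshold for positive scalar curvature on $n$-dimensional Kleinian manifolds \cite{SY88,Nay97}, and Theorem \ref{thm:dim} is a counterpart of that fact.

\subsection{Summation Results}

As in \cite{HV18}, a \emph{summation method} is a double sequence $q(k,N)$ such that $q(k,N)\to1$ as $N\to\infty$ for each $k$. For \eqref{eq:poisson} and a finite union of balls $E$, let $\capa(E)=\min\{\|v\|^2:v=1\text{ in }E\}$. We define
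\[
M=\sup_{F\subset I\text{ finite}}\frac{\sum_{i\in F}\capa(B_i)}{\capa(\bigcup_{i\in F}B_i)},
\qquad
\delta=\min\Big\{1,\ \inf_{i\ne j}\frac{\dist(B_i,B_j)}{\min\{r_i,r_j,\xi\}}\Big\}.
\]
The next result replaces the three hypotheses of \cite[Theorem 1.2]{HV18} by necessary and sufficient conditions.

\begin{theorem}\label{thm:sum}
Consider \eqref{eq:poisson} with $0<\xi\le\infty$. The $\Phi_k$ exist for every $f$ if and only if $M<\infty$. In that case, there is a summation method such that
\[
\eps_N:=\sup_{\|f\|_*\le1}\Big\|\sum_{k=0}^Nq(k,N)\Phi_k-u\Big\|\longrightarrow0
\]
if and only if $\delta>0$. It can then be chosen depending only on $M$, with $\eps_N\le(1-c\delta^2M^{-2})^N$ for a universal $c>0$.
\end{theorem}

For a lattice of equal balls and $\xi=\infty$, the $\Phi_k$ do not exist. The Borel means of the series still make sense. For finite $F\subset I$, let $\Psi_N^F$ be the partial sums for the balls $B_i$, $i\in F$, and put
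\[
u_t^F=e^{-t}\sum_{N=0}^\infty\frac{t^N}{N!}\Psi_N^F,\qquad t>0 .
\]

\begin{theorem}\label{thm:borel}
Consider \eqref{eq:poisson} with $0<\xi\le\infty$ and put $\nu=1$, or consider \eqref{eq:stokes} and put $\nu=3$. For every configuration and every $f$, the limit $u_t=\lim_{F\uparrow I}u_t^F$ exists in $H$, and $u_t\to u$ as $t\to\infty$. Under Condition \ref{cond},
\[
\|u_t-u\|\le\exp(-c\tau^\nu t)\,\|f\|_*
\]
with a universal $c>0$. In both cases the power of $\tau$ is optimal.
\end{theorem}

In contrast to \cite[Theorems 1.3 and 1.6]{HV18}, this requires neither spatial weights nor a bound on $\mu_0$, and the rate is uniform. The rate comes from a spectral gap of order $(\kappa-1)^{\nu/2}$ as $\kappa\to1$. Park \cite{Par26} obtains the lower bound $c(\kappa-1)^\nu$ in bounded domains, see also \cite{HS21}. He assumes that the balls enlarged by the factor $\kappa$ are disjoint, which corresponds to Condition \ref{cond} for equal radii and is weaker otherwise.

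\subsection{Plan of the Paper}

In Section \ref{sec:screened} we reduce convergence to the existence of supersolutions, construct them, and prove Theorem \ref{thm:screened}. Section \ref{sec:poisson} contains the proof of Theorem \ref{thm:dim}. In Section \ref{sec:sum} we estimate both ends of the spectrum of $L$, and deduce Theorem \ref{thm:sum} and the scalar case of Theorem \ref{thm:borel}. Section \ref{sec:stokes} treats the Stokes equations.

Constants $c,C>0$ may change from line to line and are universal unless we say otherwise. By $tB_i$ we mean the ball concentric with $B_i$ of radius $tr_i$.

\section{The Screened Poisson Equation}\label{sec:screened}

\subsection{Projections and Positivity}\label{sec:proj}

In this subsection $\xi=\infty$ is allowed. Let $\mathcal H$ be the Hilbert direct sum of the spaces $H_i$. We denote by $\lambda_+$ and $\lambda_-$ the supremum and the infimum of
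\[
\Big\|\sum_iw_i\Big\|^2\Big/\sum_i\|w_i\|^2
\]
over all nonzero $w\in\mathcal H$ with finitely many nonzero components, and we put $\rho=\lambda_+-1\ge0$. Condition \ref{cond}, upper bounds for $\mu_0$ and $M$, and lower bounds for $\delta$ persist when balls are removed. When estimating $\lambda_\pm$ we may therefore take $I$ finite.

The first lemma holds for both \eqref{eq:poisson} and \eqref{eq:stokes}.

\begin{lemma}\label{lem:S}
If $\lambda_+=\infty$, the series defining $\Phi_1$ diverges for some $f$. If $\lambda_+<\infty$, then
\[
Sw=\sum_iw_i,\qquad (Tw)_i=Q_i\sum_{j\ne i}w_j
\]
define bounded operators $S\colon\mathcal H\to H$ and $T\colon\mathcal H\to\mathcal H$, all $\Phi_k$ exist, and \eqref{eq:Psi} holds. Moreover, $\ker L=V$, and $L|_{V^\perp}$ is unitarily equivalent to $(1+T)|_{(\ker S)^\perp}$. Its spectrum lies in $[\lambda_-,\lambda_+]$ and contains $\lambda_+$. It contains $\lambda_-$ if $S$ is injective.
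\end{lemma}

\begin{proof}
If $\lambda_+<\infty$, then $\|S\|^2=\lambda_+$ and $S^*v=(Q_iv)_i$. Hence $L=SS^*$ and $1+T=S^*S$. It follows that $\Phi_k=-S(-T)^{k-1}S^*\Phi_0=-(1-L)^{k-1}L\Phi_0$ for $k\ge1$, which gives \eqref{eq:Psi}. The remaining statements in this case follow from the polar decomposition of $S$. Applied to finite subconfigurations, this shows $\sup_F\|\sum_{i\in F}Q_i\|=\lambda_+$. The first statement thus follows from the uniform boundedness principle.
\end{proof}

From now until Section \ref{sec:stokes} we consider \eqref{eq:poisson}. Then
\[
G_0f=\frac1{4\pi}W*f,\qquad W(x)=\frac{e^{-|x|/\xi}}{|x|}.
\]
The function $Q_iv$ depends only on $v|_{B_i}$, and $Q_i$ preserves nonnegativity by the maximum principle. The equilibrium potential $U_i=Q_i1$ satisfies
\begin{equation}\label{eq:U}
U_i=r_ie^{r_i/\xi}W(\cdot-x_i)\ \text{ outside }B_i,\qquad
\|U_i\|^2=\capa(B_i)=4\pi r_i\Big(1+\frac{r_i}\xi+\frac{r_i^2}{3\xi^2}\Big),
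\end{equation}
and $G_0^{-1}U_i$ is a nonnegative measure on $B_i$. Let $E_i\in\mathcal H$ have $U_i$ as its $i$-th component and zero otherwise, and put
\[
m_k(i)=(T^kE_i,E_i).
\]
The following lemma is of Perron--Frobenius type. It shows that the top of the spectrum alone decides convergence.

\begin{lemma}\label{lem:PF}
Let $\lambda_+<\infty$.
\begin{enumerate}[(i)]
\item $\rho=\|T\|=\sup_i\limsup_km_k(i)^{1/k}$. In particular, $\rho\ge1-\lambda_-$ and
\[
\sup_{\|f\|_*\le1}\|\Psi_N-u\|=\rho^N .
\]
\item If $m_k(i)\to0$ as $k\to\infty$ for every $i$, the method converges.
\item If $I$ is finite and $\rho>0$, there is $f$ such that $\Psi_N=(-\rho)^N\Phi_0$ and $\Phi_0\not\equiv0$ in $\R^3\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\ge0$ be smooth and supported in the interior of $B_i$, and let $w\in\mathcal H$ have the single component $w_i=G_0g$. Such vectors span a dense subspace of $\mathcal H$. Componentwise we have $0\le w\le AE_i$ for some number $A$. The operator $T$ preserves nonnegativity, and the scalar product with $w$ or $E_i$ is an integral against a nonnegative measure. Hence
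\begin{equation}\label{eq:moments}
0\le(T^kw,w)\le A(T^kE_i,w)=A(T^kw,E_i)\le A^2m_k(i).
\end{equation}
The top of the spectrum of $T$ is $\rho$. If the spectral measure of $w$ charged $(-\infty,-\rho)$, its odd moments would eventually be negative, contradicting \eqref{eq:moments}. Thus $\|T\|=\rho$. The even moments show that this measure is supported in $[-\theta,\theta]$, where $\theta=\sup_i\limsup_km_k(i)^{1/k}\le\|T\|$. Thus $\|T\|=\theta$, and (i) follows from Lemma \ref{lem:S}.

Under the hypothesis of (ii) we have $\|T\|\le1$ and $\|T^kw\|^2\le A^2m_{2k}(i)\to0$. So $T^k\to0$ strongly, and Lemma \ref{lem:S} applies.

For finite $I$, the operator $T$ is compact by interior regularity. Hence $1+\rho$ is an eigenvalue of $L$, and we take an eigenfunction as $\Phi_0$. It cannot vanish outside $K$, since such functions are fixed by $L$.
\end{proof}

\begin{lemma}\label{lem:comparison}
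Let $I$ be finite, and let $\varphi>0$ be locally Lipschitz. Let $w_i=Q_i\varphi+g_i$, where $g_i$ is a finite sum of nonnegative multiples of translates of $W$. If
\[
\sum_{j\ne i}w_j\le\theta w_i\quad\text{in }B_i\text{ for all }i,
\]
then $\rho\le\theta$.
\end{lemma}

\begin{proof}
Fix $i$ and choose $A$ with $U_i\le AQ_i\varphi$. We claim that $(T^kE_i)_j\le A\theta^kw_j$ in $\R^3$ for all $j$. This is clear for $k=0$. If it holds for $k$, the hypothesis gives it for $k+1$ in $B_j$. Outside $B_j$, the left side is a solution vanishing at infinity and the right side is a nonnegative supersolution. So the maximum principle completes the induction. The function $w_i$ is integrable with respect to $G_0^{-1}U_i$, because this measure has a bounded potential. Hence $m_k(i)=O(\theta^k)$, and Lemma \ref{lem:PF}(i) applies.
\end{proof}

\subsection{Construction of Supersolutions}

For the rest of this section we scale so that $\xi=1$.

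\begin{proposition}\label{pro:super}
For $\beta\in[\frac9{10},1)$ there is $C_\beta>0$ such that Condition \ref{cond} and $8\mu_0\le\beta^7(\ell+C_\beta)^{-2}$ imply $\rho\le1-\tau/54$.
\end{proposition}

The proof needs three lemmas. We fix $\beta$ and a finite configuration satisfying Condition \ref{cond}. Put $s_{ij}=|x_i-x_j|/2$, so that $\kappa\max\{r_i,r_j\}\le s_{ij}$ for $i\neq j$. We call $i\ne j$ \emph{neighbors}, and write $i\sim j$, if
\[
\min\{r_i,r_j\}\ge\beta s_{ij}.
\]
In this case $p_{ij}=(x_i+x_j)/2$ is called their \emph{contact point}.

\begin{lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}[(i)]
\item If $i\ne j$ are not neighbors, then $\dist(B_i,B_j)\ge(1-\beta)s_{ij}$.
\item If $i\sim j$, $k\sim l$ and $\{i,j\}\ne\{k,l\}$, then $|p_{ij}-p_{kl}|\ge\beta\max\{s_{ij},s_{kl}\}$.
\item If $k\sim l$ and $i\notin\{k,l\}$, then $\dist(p_{kl},B_i)\ge\beta s_{kl}/2$.
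\item Each $i$ has at most $42$ neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), one radius is at most $s_{ij}$ and the other at most $\beta s_{ij}$.

If the pairs in (ii) share an index, say $k=i$, then $|p_{ij}-p_{il}|=s_{jl}\ge\max\{r_j,r_l\}$, which suffices. Otherwise, assume $s=s_{ij}\ge s_{kl}$. Euler's identity for quadrilaterals gives
\[
|p_{ij}-p_{kl}|^2=s_{ik}^2+s_{il}^2+s_{jk}^2+s_{jl}^2-s_{ij}^2-s_{kl}^2\ge(4\beta^2-2)s^2\ge\beta^2s^2 .
\]

For (iii), let $t=\max\{r_i,\beta s_{kl}\}$. Then $|x_i-p_{kl}|^2=2s_{ik}^2+2s_{il}^2-s_{kl}^2\ge(4-\beta^{-2})t^2\ge\frac94t^2$, and we subtract $r_i\le t$ from $|x_i-p_{kl}|$.

Finally, the points $p_{ij}$, $j\sim i$, lie within distance $r_i/\beta$ of $x_i$, and are $\beta r_i$-separated by (ii). Their number is at most $(1+2\beta^{-2})^3<42$.
\end{proof}

Let $Z$ be the set of contact points. We use the weight
\[
\varphi(x)=e^{\beta\dist(x,Z)},
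\]
with $\varphi=1$ if $Z$ is empty. Put $\gamma=(1-\beta)/2$.

\begin{lemma}\label{lem:weight}
There is $C_1$, depending only on $\beta$, such that for $x\notin B_j$
\[
Q_j\varphi(x)\le C_1\,\varphi(x)\,\frac{r_j}{|x-x_j|}\,e^{-\gamma\dist(x,B_j)} .
\]
\end{lemma}

\begin{proof}
Let $t=\dist(x,B_j)$, and note that $\varphi(y)\le\varphi(x)e^{\beta|y-x|}$. If $r_j\le1$, then $Q_j\varphi\le\varphi(x)e^{\beta(t+2)}U_j$, and \eqref{eq:U} gives the claim. Let $r_j>1$. Since $\beta+\gamma<1$ and $|y-x|\ge t$ in $B_j$, we have
\[
\varphi(y)\le C_1\varphi(x)\frac{e^{-\gamma t}}{1+t}\,\frac{\sinh|y-x|}{|y-x|}\qquad\text{for }y\in B_j .
\]
As a function of $y$, the right side is a positive solution of $-\Delta v+v=0$ in $\R^3$. It therefore dominates $Q_j\varphi$ everywhere. We put $y=x$ and use $(1+t)^{-1}\le r_j/(r_j+t)$.
\end{proof}

Fix $R\ge1$ with $42\,C_1e^{-\gamma R}\le1/6$. For $i\sim j$ we write
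\begin{equation}\label{eq:local}
s=s_{ij},\qquad n=\frac{x_i-p_{ij}}s,\qquad a=\tau s,\qquad y=x-p_{ij}.
\end{equation}
For $x\in B_i$ we have $|y-sn|\le s/\kappa$, that is,
\begin{equation}\label{eq:parabola}
2s\,y\cdot n\ge|y|^2+a^2 .
\end{equation}
With $b=b_{ij}=\sqrt{2Rs}$, we place unit charges at dyadic distances from the contact point:
\[
g_{ij}(x)=\sum_{k\ge0:\ 2^ka\le2b}W(y-2^kan).
\]
The sum may be empty. The function $g_{ji}$ arises by replacing $n$ with $-n$.

\begin{lemma}\label{lem:charges}
In $B_i$ we have $g_{ji}\le(1-\tau/27)g_{ij}$. If $x\in B_i$ and $\dist(x,B_j)\le R$, then $|x-p_{ij}|\le b$ and
\[
g_{ij}(x)-g_{ji}(x)\ge\frac{e^{-3b}}{27s}.
\]
\end{lemma}

\begin{proof}
Let $x\in B_i$. Put $\zeta=(|y|^2+a^2)^{1/2}$ and $W_t^\pm=W(y\mp tn)$. Since $y\cdot n>0$, we have $W_t^-/W_t^+\le|y-tn|/|y+tn|\le1$. For $0<t\le2\zeta$, \eqref{eq:parabola} and $|y+tn|\le3\zeta$ give
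\begin{equation}\label{eq:gain}
1-\frac{W_t^-}{W_t^+}\ge\frac12\Big(1-\frac{|y-tn|^2}{|y+tn|^2}\Big)=\frac{2t\,y\cdot n}{|y+tn|^2}\ge\frac t{9s}.
\end{equation}
For $t>2\zeta$ we have $|y-tn|\ge t/2>\zeta\ge|y-an|$, so $W_t^+\le(2\zeta/t)W_a^+$. The terms of $g_{ij}$ with $t=2^ka>2\zeta$ thus add up to at most $2W_a^+$. As $a\le\zeta$, the other terms make up at least a third of $g_{ij}$. For them $t/(9s)\ge\tau/9$, which proves the first assertion.

Now let $\dist(x,B_j)\le R$. Since $B_j\subset\{y\cdot n<0\}$, we have $y\cdot n\le R$, and \eqref{eq:parabola} yields $\zeta\le b$. The sum then contains a term with $\zeta\le t\le2\zeta$. For this term $W_t^+\ge e^{-3b}/(3\zeta)$, and \eqref{eq:gain} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:super}]
In this proof constants depend on $\beta$. We apply Lemma \ref{lem:comparison} to
\[
w_i=Q_i\varphi+\sum_{j\sim i}A_{ij}g_{ij},\qquad A_{ij}=A_{ji}=54\,C_1s_{ij}e^{4b_{ij}} .
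\]
Fix $i$ and $x\in B_i$, and split
\[
\sum_{j\ne i}w_j=\sum_{j\ne i,\ j\not\sim i}Q_j\varphi+\sum_{j\sim i}(Q_j\varphi+A_{ij}g_{ji})+\sum_{k\sim l,\ i\notin\{k,l\}}A_{kl}g_{kl}=:\Sigma_1+\Sigma_2+\Sigma_3 .
\]

In $\Sigma_1$ we have $|x-x_j|\ge s_{ij}$ and $\dist(x,B_j)\ge2\gamma s_{ij}$. The open balls $B_j'$ with center $x_j$ and radius $d_j/2$ are disjoint, and $B'_j$ lies within distance $3s_{ij}$ of $x_i$. By Lemma \ref{lem:weight},
\[
\frac{\Sigma_1}{\varphi}\le C_1\mu_0\sum_{j\neq i}d_j^3\,\frac{e^{-2\gamma^2s_{ij}}}{s_{ij}}\le C\mu_0\int_{\R^3}\frac{e^{-2\gamma^2|y|/3}}{|y|}\,dy\le C\mu_0 .
\]
If $C_\beta$ is large, this is at most $1/6$.

Let $j\sim i$. If $\dist(x,B_j)>R$, then $Q_j\varphi\le C_1e^{-\gamma R}\varphi$ at $x$. Otherwise, Lemmas \ref{lem:weight} and \ref{lem:charges} give $Q_j\varphi\le C_1e^{b_{ij}}\le\frac12A_{ij}(g_{ij}-g_{ji})$ at $x$. By Lemma \ref{lem:geometry}(iv) and the choice of $R$,
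\[
\Sigma_2\le\frac\varphi6+\sum_{j\sim i}A_{ij}\frac{g_{ij}+g_{ji}}2\le\frac\varphi6+\Big(1-\frac\tau{54}\Big)\sum_{j\sim i}A_{ij}g_{ij}.
\]

Consider a term of $\Sigma_3$, and write $s=s_{kl}$, $b=b_{kl}$, $p=p_{kl}$. From $\beta s\le r_k\le8\mu_0s^3$ and the hypothesis we obtain
\begin{equation}\label{eq:slarge}
\beta^3s\ge\ell+C_\beta .
\end{equation}
If $C_\beta$ is large, it follows that $2b+1\le\beta s/2\le|x-p|$, by Lemma \ref{lem:geometry}(iii). Hence $g_{kl}$ has at most $\log_2(4/\tau)\le2e^\ell$ terms, and each is at most $e^{2b-|x-p|}$ at $x$. Moreover,
\[
|x-p|+\dist(x,Z)\ge\beta s .
\]
This follows from Lemma \ref{lem:geometry}(iii) if $p$ is a point of $Z$ nearest to $x$, and from Lemma \ref{lem:geometry}(ii) otherwise. Since $b=\sqrt{2Rs}$, we conclude with \eqref{eq:slarge} that
\[
\frac{A_{kl}g_{kl}(x)}{\varphi(x)}\le Cs\,e^{\ell+6b-\beta^2s}e^{-(1-\beta)|x-p|}\le Ce^{\ell-\beta^3s}e^{-(1-\beta)|x-p|}\le Ce^{-C_\beta}e^{-(1-\beta)|x-p|}.
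\]
The set $Z$ is $1$-separated by Lemma \ref{lem:geometry}(ii). Summing over $p$, we find $\Sigma_3\le Ce^{-C_\beta}\varphi\le\varphi/6$ for large $C_\beta$.

Since $Q_i\varphi=\varphi$ in $B_i$, the three estimates give $\sum_{j\ne i}w_j\le(1-\tau/54)w_i$ in $B_i$.
\end{proof}

\subsection{Divergence for Three Balls}\label{sec:layers}

Lower bounds for $\rho$ come from layers of charge on the two sides of a gap. For the moment let $0<\xi\le\infty$. Consider two balls $B_\pm$ of radius $r$, centered at $\pm se_3$ with $s>r$, and let $a=\sqrt{s^2-r^2}$. Their facing surfaces are the graphs of $\pm h$, where
\[
h(y')=s-\sqrt{r^2-|y'|^2}\le\frac{a^2+|y'|^2}s,\qquad y'\in\R^2,\ |y'|\le r .
\]
For a bounded function $\psi\ge0$ supported in $\{|y'|\le r/2\}$, define measures $f_\pm\in H^*$ by
\[
\langle f_\pm,v\rangle=\int\psi(y')\,v(y',\pm h(y'))\,dy' .
\]
Then $G_0f_\pm\in H_\pm$. Integrating $\partial_3v$ across the gap and using the Cauchy--Schwarz inequality, we obtain
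\begin{equation}\label{eq:layer}
\|f_+-f_-\|_*^2\le\int2h\psi^2\,dy' .
\end{equation}

\begin{lemma}\label{lem:two}
Suppose that $B_+$ and $B_-$ are contained in two different balls of a configuration, and that $a\le\min\{r/2,\xi\}$. Then $\lambda_-\le Ca/s$.
\end{lemma}

\begin{proof}
Let $\psi$ be the indicator function of $\{|y'|\le a\}$. Then $\|f_+-f_-\|_*^2\le4\pi a^4/s$. There is a cutoff function $v$, equal to $1$ in $\{|y|\le2a\}$, with $\|v\|^2\le Ca$. Testing with it gives $\|f_\pm\|_*^2\ge ca^3$. We insert $G_0f_+$ and $-G_0f_-$ in the definition of $\lambda_-$.
\end{proof}

\begin{proposition}\label{pro:three}
Let $\xi=1$ and $s=\ell-3$. Consider three balls of radius $s/\kappa$ whose centers have mutual distance $2s$. If $\kappa$ is close to $1$, then $\rho>1$.
\end{proposition}

\begin{proof}
Here $a=\tau s$. Put $b=1/100$. For $\kappa$ close to $1$ we have $s\ge1$ and $\log(b/a)\ge e^\ell/2$. We take the probability density
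\[
\psi(y')=\frac{\mathbf 1_{\{a\le|y'|\le b\}}}{2\pi|y'|^2\log(b/a)} .
\]
Let $f_{12}$ on $\partial B_1$ and $f_{21}$ on $\partial B_2$ be the corresponding measures for the first two balls, and define $f_{13}$ and $f_{31}$ likewise. Since $h\le2|y'|^2/s$ on the support of $\psi$, \eqref{eq:layer} gives
\[
\|f_{1j}-f_{j1}\|_*^2\le\frac2{\pi s\log(b/a)}\le\frac{4e^{-\ell}}{\pi s},\qquad j=2,3 .
\]
The measures $f_{1j}$ and $f_{j1}$ are supported within distance $1/50$ of $(x_1+x_j)/2$, and these two midpoints have distance $s$. Therefore the scalar product in $H^*$ of one of $f_{12},f_{21}$ with one of $f_{13},f_{31}$ lies between $0.9$ and $1.1$ times $e^{-s}/(4\pi s)$. With $f_1=f_{12}+f_{13}$, $f_2=f_{21}$ and $f_3=f_{31}$, we obtain
\begin{align*}
\Big\|\sum_if_i\Big\|_*^2-2\sum_i\|f_i\|_*^2
&=2(f_{12}+f_{21},f_{13}+f_{31})_*-4(f_{12},f_{13})_*-\sum_{j=2}^3\|f_{1j}-f_{j1}\|_*^2\\
&\ge(7.2-4.4)\frac{e^{-s}}{4\pi s}-\frac{8e^{-\ell}}{\pi s}=\frac{e^{-\ell}}{\pi s}(0.7e^3-8)>0 .
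\end{align*}
Hence $\lambda_+>2$.
\end{proof}

\subsection{The Dilute Limit and Proof of Theorem \ref{thm:screened}}

\begin{proposition}\label{pro:dilute}
Let $\xi=1$ and $\mu>0$. If $4\pi\Theta\mu<1$ and $\kappa$ is large enough, then Condition \ref{cond} and $\mu_0\le\mu$ imply $\rho<1$. If $4\pi\Theta\mu>1$, then for every $\kappa$ there is a finite configuration satisfying Condition \ref{cond} with $\mu_0\le\mu$ and $\rho>1$.
\end{proposition}

\begin{proof}
Let $\kappa\ge2$, $\mu_0\le\mu$, and let $I$ be finite. We apply Lemma \ref{lem:comparison} with $w_j=U_j$. Fix $x\in B_i$ and $j\ne i$. The ball $B_j'$ with center $x_j$ and radius $t=d_j/2$ does not contain $x$. By the mean value property,
\[
\int_{B_j'}W(x-y)\,dy=4\pi(t\cosh t-\sinh t)\,W(x-x_j)\ge ct^3e^{t/2}W(x-x_j).
\]
Since $r_j\le t/2$, this and \eqref{eq:U} give
\begin{equation}\label{eq:meanvalue}
U_j(x)\le Cr_jd_j^{-3}\int_{B_j'}W(x-y)\,dy .
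\end{equation}
Recall that the $B_j'$ are disjoint and $\int W=4\pi$. Let $\eps>0$ be small. By \eqref{eq:meanvalue}, the indices with $d_j\ge\eps$ contribute at most $C/(\kappa\eps^2)$ to $\sum_{j\ne i}U_j(x)$. Those with $d_j<\eps$ and $|x-x_j|\le\eps^{1/4}$ contribute at most $C\mu\eps^{1/2}$.

For the remaining indices we use $U_j(x)\le e^\eps\mu d_j^3W(x-x_j)$ and tile $\R^3$ by cubes of side $\sqrt\eps$. The remaining centers in one cube can be repeated with period $\sqrt\eps+\eps$ without making their nearest neighbor distances smaller than $d_j$. Hence $\sum d_j^3\le\Theta(\sqrt\eps+\eps)^3$ in each cube. On a cube containing such a center, $W(x-\cdot)$ is constant up to a factor $1+O(\eps^{1/4})$. Altogether,
\[
\rho\le4\pi\Theta\mu+C\mu\eps^{1/4}+\frac C{\kappa\eps^2}.
\]
This bound extends to infinite $I$. Choosing first $\eps$ and then $\kappa$ proves the first assertion.

For the second, choose $X$ in the definition of $\Theta$ whose sum $\Theta'$ satisfies $4\pi\Theta'\mu>1$. Let $\Omega$ be a large ball. As centers we take the points $x_j$ of $\eps X\cap\Omega$, and as radii $r_j=\mu\dist(x_j,\eps X\setminus\{x_j\})^3$. Then $\mu_0\le\mu$, and Condition \ref{cond} holds for small $\eps$. As $\eps\to0$, the measures $\sum_jr_j\delta_{x_j}$ converge weakly to $\mu\Theta'\mathbf 1_\Omega\,dx$. By \eqref{eq:U}, we have $\|U_j\|^2=4\pi r_j(1+o(1))$ and $(U_i,U_j)=4\pi r_ir_je^{r_i+r_j}W(x_i-x_j)$ for $i\neq j$. Approximating $W$ from below by bounded continuous functions, we get
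\[
\liminf_{\eps\to0}\rho\ge\liminf_{\eps\to0}\frac{\sum_{i\ne j}(U_i,U_j)}{\sum_j\|U_j\|^2}\ge\frac{\mu\Theta'}{|\Omega|}\int_\Omega\int_\Omega W(x-y)\,dx\,dy .
\]
The right side tends to $4\pi\Theta'\mu>1$ as $\Omega$ grows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screened}]
The estimate in (i) follows from Lemma \ref{lem:PF}(i) and Proposition \ref{pro:super} with $\beta^7\ge1-\eta$. To see its optimality, take $\xi=1$ and the two balls $B_\pm$ with $s=\kappa r=(\ell+C_\eta)/\sqrt{1-\eta}$. They satisfy \eqref{eq:small}, and $a=\tau s\to0$ as $\kappa\to1$. Lemmas \ref{lem:PF}(i) and \ref{lem:two} give $\rho\ge1-C\tau$.

The balls of Proposition \ref{pro:three} have $8\mu_0\le s^{-2}$, so (ii) follows from Lemma \ref{lem:PF}(iii). Since $\ell=\log\log\frac1{\kappa-1}+O(1)$ as $\kappa\to1$, (i) and (ii) imply the first limit in (iii), also for equal radii. The second limit follows from Proposition \ref{pro:dilute} and Lemma \ref{lem:PF}.

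For equal radii, the proof of Proposition \ref{pro:dilute} applies with each $d_j$ replaced by $d=\inf_jd_j$. The constant $\Theta$ then becomes the supremum of $md^3$ over the periodic $d$-separated sets with $m$ points per unit cube. This supremum is $\sqrt2$, because the maximal density of a packing of equal balls is $\pi/\sqrt{18}$ by Hales' theorem \cite{Hal05}.
\end{proof}

\section{The Poisson Equation}\label{sec:poisson}

Let $\xi=\infty$. For a word $\omega=(i_1,\dots,i_k)$ we put $\sigma_\omega=\sigma_{i_1}\cdots\sigma_{i_k}$. This M\"obius map sends the complement of $B_{i_k}$ into $B_{i_1}$, and $\sigma_\omega(B_j)=B_{\omega j}\subset B_\omega$ for $j\ne i_k$. Image balls of different words of the same length are disjoint. The pole $y_\omega=\sigma_\omega^{-1}(\infty)$ lies in $B_{i_k}$. With some $q_\omega>0$, the conformal factor satisfies
\begin{equation}\label{eq:moebius}
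|\sigma_\omega'(x)|^{1/2}=\frac{q_\omega}{|x-y_\omega|},\qquad
|\sigma_\omega x-\sigma_\omega y|=|\sigma_\omega'(x)|^{1/2}|\sigma_\omega'(y)|^{1/2}|x-y| .
\end{equation}
For fixed $i$ and $k\ge2$, let $\mathcal W_k$ be the set of words of length $k$ with $i_1=i$ and $i_k\ne i$.

\begin{lemma}\label{lem:images}
For a word $\omega=(i_1,\dots,i_k)$ and $j\ne i_k$,
\begin{equation}\label{eq:image}
(Q_{i_k}\cdots Q_{i_2}U_{i_1},U_j)=4\pi r_j|\sigma_\omega'(x_j)|^{1/2}.
\end{equation}
In particular, if $\lambda_+<\infty$, then $m_k(i)=4\pi r_i\sum_{\omega\in\mathcal W_k}|\sigma_\omega'(x_i)|^{1/2}$.
\end{lemma}

\begin{proof}
If $v$ is harmonic near $B_j$, then outside $B_j$ the function $Q_jv$ is the Kelvin transform $|\sigma_j'|^{1/2}\,v\circ\sigma_j$. By induction and the chain rule, $Q_{i_k}\cdots Q_{i_2}U_{i_1}=|\sigma_\omega'|^{1/2}$ outside $B_{i_k}$. Since $(v,U_j)$ is $4\pi r_j$ times the mean of $v$ over $\partial B_j$, \eqref{eq:image} follows. Expanding $T^k$ gives the formula for $m_k(i)$.
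\end{proof}

\begin{lemma}\label{lem:dimension}
If $D\le1/2$, then $\sum_{\omega\in\mathcal W_k}|\sigma_\omega'(x_i)|^{1/2}\le2$. If $D<1/2$, this sum tends to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For $\omega\in\mathcal W_k$ put $c_\omega=|\sigma_\omega'(x_i)|/4$. Since $y_\omega\notin B_i$, we have $|x-y_\omega|\le2|x_i-y_\omega|$ for $x\in B_i$. So \eqref{eq:moebius} gives
\[
|\sigma_\omega x-\sigma_\omega y|\ge c_\omega|x-y|\qquad\text{for }x,y\in B_i .
\]
Since $|\sigma_j'|<1$ outside $B_j$, the maps $\sigma_\omega$, $\omega\in\mathcal W_k$, are contractions of $B_i$ into itself. Their images are disjoint, and the attractor of finitely many of them lies in $\Lambda$. For finitely many contractions with disjoint images and lower Lipschitz constants $c_\omega$, the attractor has dimension at least the solution $t$ of $\sum c_\omega^t=1$ \cite[Proposition 9.7]{Fal03}. Consequently $\sum_{\omega\in\mathcal W_k}c_\omega^D\le1$, and
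\[
\sum_{\omega\in\mathcal W_k}|\sigma_\omega'(x_i)|^{1/2}\le2\sup_{\omega\in\mathcal W_k}c_\omega^{1/2-D}\le2 .
\]

It remains to show that $\sup_{\mathcal W_k}c_\omega\to0$. Extend the inversions to $\R^4$. The four-dimensional balls $\hat B_j$ with centers $(x_j,0)$ and radii $r_j$ are disjoint, and none of them meets $O=B_i\times(r_i,2r_i)$. Every nonempty word maps $O$ into one of these balls, hence off $O$. So the sets $\sigma_\omega(O)$ are pairwise disjoint. For $\omega\in\mathcal W_k$ they lie in $\hat B_i$. For such $\omega$ and $X\in O$ we have $|X-(y_\omega,0)|^2\le8|x_i-y_\omega|^2$, so that $|\sigma_\omega'|\ge c_\omega/2$ in $O$. Comparing volumes, we find $\sum_k\sum_{\omega\in\mathcal W_k}c_\omega^4<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $D\le1/2$. By Lemmas \ref{lem:images}, \ref{lem:dimension} and \ref{lem:PF}(i), every finite subconfiguration has $\rho\le1$. Hence $\rho\le1$ for the whole configuration, and the $\Psi_N$ exist and are bounded. If $D<1/2$, then also $m_k(i)\to0$, and Lemma \ref{lem:PF}(ii) gives (ii).

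Next let $I$ be finite, and allow constants to depend on the configuration. The pole $y_\omega$ has distance at least $c$ from $B_j$ for $j\ne i_k$. By \eqref{eq:moebius}, $r_{\omega j}$ is therefore comparable to $|\sigma_\omega'(x_j)|$. By the chain rule, $c^k\le r_\omega\le C\theta^k$ for $|\omega|=k$, with some $\theta<1$. Put $E=\sum_iE_i$ and $Z_k=\sum_{|\omega|=k}r_\omega^{1/2}$. By \eqref{eq:image}, $Z_{k+1}$ is comparable to $(T^kE,E)$, and so
\[
c\max_im_k(i)\le Z_{k+1}\le C\rho^k .
\]
With Lemma \ref{lem:PF}(i), this proves the formulas in (iii).

The balls $B_\omega$ with $|\omega|=k$ cover $\Lambda$. Thus $\rho\le1$ implies $D\le1/2$. If $\rho<1$, then $\sum_{|\omega|=k}r_\omega^{1/2-\eps}\le c^{-\eps k}Z_k\to0$ for small $\eps>0$, and so $D<1/2$. By Lemma \ref{lem:PF}(iii), convergence of the method requires $\rho<1$. This completes the proof of (iii).

Finally, let $I$ be arbitrary and $D>1/2$. The set $\Lambda$ is the countable union of the limit sets of the finite subconfigurations. One of these has dimension greater than $1/2$, and therefore $\rho>1$. By Lemmas \ref{lem:S} and \ref{lem:PF}(i) and the uniform boundedness principle, the $\Psi_N$ are undefined or unbounded for some $f$. This completes the proof of (i).
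\end{proof}

\section{Summation of the Series}\label{sec:sum}

In this section $0<\xi\le\infty$. As in \cite{HV18}, lower bounds for $\lambda_-$ come from extensions. Let $I$ be finite and $w\in\mathcal H$. If $z\in H$ equals $w_i$ in $B_i$ for every $i$, then
\begin{equation}\label{eq:duality}
\sum_i\|w_i\|^2=\Big(\sum_iw_i,z\Big)\le\Big\|\sum_iw_i\Big\|\,\|z\| .
\end{equation}
Hence $\lambda_-\ge1/A$ if $z$ can always be chosen with $\|z\|^2\le A\sum_i\|w_i\|^2$.

\subsection{Estimates for the Operator $L$}

\begin{proposition}\label{pro:L}
We have $M\le\lambda_+\le CM$. If $M<\infty$, then $\lambda_-\ge c\delta^2/M$ and $S$ is injective.
\end{proposition}

The main ingredient is a trace inequality. Its proof uses Maz'ya's truncation argument \cite{Maz11}. It also uses Kinnunen's theorem \cite{Kin97} that the centered maximal function $\mathcal Mv$ of $v\in H^1(\R^3)$ lies in $H^1(\R^3)$, with $|\partial_k\mathcal Mv|\le\mathcal M(\partial_kv)$. In particular, $\|\mathcal Mv\|\le C\|v\|$.

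\begin{lemma}\label{lem:trace}
For all $v\in H$, we have $\sum_jr_j^{-2}\int_{2B_j}v^2\le CM\|v\|^2$.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite and that $v\ge0$ is Lipschitz with compact support. Let $\bar v_j$ be the mean of $v$ over $2B_j$. The Sobolev--Poincar\'e inequality gives
\[
r_j^{-2}\int_{2B_j}|v-\bar v_j|^2\le Cr_j^{-2}\|\nabla v\|^2_{L^{6/5}(2B_j)}\le C\int_{B_j}\big(\mathcal M(|\nabla v|^{6/5})\big)^{5/3}.
\]
The $B_j$ are disjoint and $\mathcal M$ is bounded in $L^{5/3}$, so these terms add up to at most $C\|v\|^2$. Since $M\ge1$, it remains to bound $\sum_jr_j\bar v_j^2$.

For $k\in\mathbb Z$, let $F_k=\{j:\bar v_j\ge2^{k+2}\}$ and $v_k=\min\{(\mathcal Mv-2^{k-1})_+,2^{k-1}\}$. Since $\mathcal Mv\ge\bar v_j/4$ in $B_j$, we have $v_k=2^{k-1}$ in $B_j$ for $j\in F_k$. By \eqref{eq:U} and the definition of $M$, it follows that $4\pi\sum_{j\in F_k}r_j\le4^{1-k}M\|v_k\|^2$. Hence
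\[
\sum_jr_j\bar v_j^2\le C\sum_k4^k\sum_{j\in F_k}r_j\le CM\sum_k\|v_k\|^2\le CM\|\mathcal Mv\|^2\le CM\|v\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:L}]
For the estimates we take $I$ finite. If $v=1$ in $K$, then $\sum_i\capa(B_i)=(Lv,v)\le\lambda_+\|v\|^2$. Applied to all subconfigurations, this gives $M\le\lambda_+$. For general $v\in H$, the function $Q_iv$ is the extension of $v|_{B_i}$ of least norm. Comparing it with a standard extension, we get
\begin{equation}\label{eq:Qi}
\|Q_iv\|^2\le C\int_{B_i}|\nabla v|^2+(\xi^{-2}+r_i^{-2})v^2 .
\end{equation}
Summation and Lemma \ref{lem:trace} yield $\lambda_+\le CM$.

Next let $\delta>0$. Number the balls so that $r_1\le r_2\le\cdots$, and define
\[
t_j=\min\{r_j,\xi\},\qquad \psi_j=\Big(1-\frac{\dist(\cdot,B_j)}{\delta t_j}\Big)_+,\qquad \phi_i=\psi_i\prod_{j<i}(1-\psi_j).
\]
Since $\psi_j=0$ in $B_k$ for $k>j$, we have $\phi_i=1$ in $B_i$ and $\phi_i=0$ in all other balls. By telescoping, $\sum_i\phi_i\le1$ and $\sum_i|\nabla\phi_i|\le2\sum_j|\nabla\psi_j|$.

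Fix $x$ and $t>0$. If $\psi_j(x)>0$ and $t\le t_j<2t$, then $B_j$ contains a ball of radius $t$ lying within distance $4t$ of $x$. There are at most $64$ such $j$. Summing a geometric series, we obtain
\[
\Big(\sum_j|\nabla\psi_j|\Big)^2\le C\delta^{-2}\Big(\xi^{-2}+\sum_jr_j^{-2}\mathbf 1_{2B_j}\Big).
\]
Given $w\in\mathcal H$, put $z=\sum_i\phi_iw_i$ and $Y=(\sum_iw_i^2)^{1/2}$. Then $\|Y\|^2\le\sum_i\|w_i\|^2$, $|z|\le Y$, and
\[
|\nabla z|\le\Big(\sum_i|\nabla w_i|^2\Big)^{1/2}+2Y\sum_j|\nabla\psi_j| .
\]
Lemma \ref{lem:trace}, applied to $Y$, gives $\|z\|^2\le C\delta^{-2}M\sum_i\|w_i\|^2$. By \eqref{eq:duality}, $\lambda_-\ge c\delta^2/M$.

Finally, let $I$ be arbitrary, $M<\infty$ and $Sw=0$. Fix $i$, and let $J$ be the set of $j\ne i$ for which $B_j$ meets $2B_i$. All but finitely many of these balls lie in $4B_i$, so $\sum_{j\in J}\capa(B_j)<\infty$. Let $J_m\subset J$ be cofinite sets decreasing to $\emptyset$, and put $\chi_m=\sup_{j\in J_m}U_j$, with $\chi_m=0$ if $J_m=\emptyset$. Then $\|\chi_m\|^2\le\sum_{j\in J_m}\capa(B_j)\to0$. Choose smooth $\zeta_m$, supported in $2B_i$, with $\zeta_m=1$ in $B_i$ and $\zeta_m=0$ in $B_j$ for $j\in J\setminus J_m$. For $v\in C_c^\infty(\R^3)$, the function $\zeta_m(1-\chi_m)v$ vanishes in all balls except $B_i$. Thus
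\[
0=(Sw,\zeta_m(1-\chi_m)v)=(w_i,(1-\chi_m)v)\longrightarrow(w_i,v),
\]
and $w_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The first assertion follows from Lemma \ref{lem:S} and Proposition \ref{pro:L}. Let $M<\infty$.

If $\delta>0$, we use the relaxation of \cite{HV18} with $\gamma=1/(CM)\le1/\lambda_+$. Expanding $1-\gamma L=(1-\gamma)+\gamma(1-L)$ gives
\[
(1-\gamma L)^N\Phi_0=\sum_{k=0}^Nq(k,N)\Phi_k,\qquad q(k,N)=\sum_{m=k}^N\binom Nm\gamma^m(1-\gamma)^{N-m}.
\]
This is a summation method, and $\eps_N\le(1-\gamma\lambda_-)^N\le(1-c\delta^2M^{-2})^N$.

Let $\delta=0$. Any two balls $B_i,B_j$ contain balls of radius $r=\min\{r_i,r_j,\xi\}$ at the same distance from each other. So Lemma \ref{lem:two} applies with arbitrarily small $a/r$, and $\lambda_-=0$. Since $S$ is injective, $0$ belongs to the spectrum of $L|_{V^\perp}$. For any summation method, $\sum_kq(k,N)\Phi_k=p_N(L)\Phi_0$ with a polynomial satisfying $p_N(0)=q(0,N)$. Hence $\eps_N\ge|q(0,N)|\to1$.
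\end{proof}

\begin{remark}
Theorem \ref{thm:sum} contains \cite[Theorem 1.2]{HV18}, without the bound on the radii. Indeed, Condition \ref{cond} gives $\delta\ge\min\{1,2(\kappa-1)\}$. The Sobolev--Poincar\'e inequality in the disjoint balls $B_i'$ gives $r_i^{-2}\int_{B_i}v^2\le C\int_{B_i'}(|\nabla v|^2+\mu_0v^2)$. So $M\le C(1+\mu_0\xi^2)$ by \eqref{eq:Qi}.
\end{remark}

\subsection{Borel Summation}

\begin{proposition}\label{pro:gap}
Condition \ref{cond} implies $\lambda_-\ge c\tau$.
\end{proposition}

\begin{proof}
Let $I$ be finite. We define neighbors with $\beta=9/10$; Lemma \ref{lem:geometry} does not involve $\xi$. For $j\sim i$ we use the notation \eqref{eq:local} and write $y=y'+y_nn$ with $y'\perp n$. Let $\vartheta\colon\R\to[0,1]$ be smooth, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Let $\chi_i$ be a standard cutoff function, equal to $1$ in $B_i$ and supported in $\frac{21}{20}B_i$. Define
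\[
h_{ij}=\frac{|y'|^2+a^2}{2s},\qquad \phi_{ij}=\vartheta\Big(\frac{y_n}{h_{ij}}\Big),\qquad \phi_i=\chi_i\prod_{j\sim i}\phi_{ij}.
\]
By \eqref{eq:parabola}, $\phi_i=1$ in $B_i$. The sets $\{\phi_i>0\}$ are pairwise disjoint. Indeed, for neighbors they are separated by a plane, and otherwise Lemma \ref{lem:geometry}(i) applies.

Fix $i$ and scale so that $r_i=1$. This changes $\xi$, but our estimates are uniform in $\xi$. Then $1\le s\le10/9$. With $N_j=\{0<y_n<h_{ij},\ |y|<3\}$ and Lemma \ref{lem:geometry}(iv), we have
\begin{equation}\label{eq:cutoff}
|\nabla^k\phi_i|\le C\mathbf 1_{2B_i}+C\sum_{j\sim i}h_{ij}^{-k}\mathbf 1_{N_j},\qquad k=1,2 .
\end{equation}
Write $h=h_{ij}$. For $v\in\dot H^1(\R^3)$ and $0<y_n<h$,
\[
v(y',y_n)^2\le2v(y',0)^2+2h\int_0^h|\nabla v(y',t)|^2\,dt .
\]
We use the trace inequality $\|v(\cdot,0)\|_{L^4(\R^2)}\le C\|\nabla v\|_{L^2}$ and the identity $\|1/h\|_{L^2(\R^2)}=2\sqrt\pi/\tau$. They yield
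\begin{equation}\label{eq:hardy}
\int_{N_j}\frac{v^2}{h^2}\le2\int_{\R^2}\frac{v(y',0)^2}h\,dy'+2\|\nabla v\|_{L^2}^2\le\frac C\tau\|\nabla v\|_{L^2}^2 .
\end{equation}
By \eqref{eq:cutoff}, \eqref{eq:hardy} and the Sobolev inequality, $\|\phi_iw_i\|^2\le C\tau^{-1}\|w_i\|^2$. We conclude by inserting $z=\sum_i\phi_iw_i$ in \eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel} for equation \eqref{eq:poisson}]
Let $L_F=\sum_{i\in F}Q_i$. By \eqref{eq:Psi}, $u_t^F=e^{-tL_F}\Phi_0$. We pass to the limit by the usual monotonicity argument for quadratic forms, cf.\ \cite{Sim78}. The positive contractions $R_F=(1+L_F)^{-1}$ decrease as $F$ grows, so they converge strongly to a positive contraction $R_I$. The function $g_t(x)=e^{t-t/x}$, with $g_t(0)=0$, is continuous on $[0,1]$. Hence
\[
u_t^F=g_t(R_F)\Phi_0\longrightarrow g_t(R_I)\Phi_0=:u_t .
\]
As $t\to\infty$, $g_t$ converges boundedly to the indicator function of $\{1\}$. So $g_t(R_I)$ converges strongly to the projection onto $\ker(1-R_I)$. A vector $v$ lies in this kernel if and only if $(R_Fv,v)=\|v\|^2$ for all $F$, that is, if and only if $v\in V$. Thus $u_t\to u$.

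Let $P_F$ be the projection onto $\bigcap_{i\in F}V_i$. Then $P_F\to P$ strongly, and $\|e^{-tL_F}-P_F\|\le e^{-\lambda_-t}$ by Lemma \ref{lem:S}. Therefore
\begin{equation}\label{eq:borelrate}
\|u_t-u\|\le e^{-\lambda_-t}\|f\|_*,
\end{equation}
and Proposition \ref{pro:gap} gives the rate. For the two balls $B_\pm$ with $r\le\xi$, $s=\kappa r$ and $\kappa$ close to $1$, Lemmas \ref{lem:S} and \ref{lem:two} give $\|e^{-tL}-P\|=e^{-\lambda_-t}\ge e^{-C\tau t}$. So the rate is optimal.
\end{proof}

\section{Adaptation to the Stokes Equations}\label{sec:stokes}

The existence of $u_t$, the convergence $u_t\to u$, and the inequalities \eqref{eq:duality} and \eqref{eq:borelrate} rely only on the Hilbert space structure. They therefore hold for \eqref{eq:stokes}. The following proposition completes the proof of Theorem \ref{thm:borel}. As in \cite{Par26}, we cut off a vector potential. The improved exponent comes from the shape of $\phi_i$ and from a gauge in which the potential vanishes at the contact points.

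\begin{proposition}
For \eqref{eq:stokes}, Condition \ref{cond} implies $\lambda_-\ge c\tau^3$. For two unit balls centered at $\pm\kappa e_3$, with $\kappa$ close to $1$, the spectrum of $L|_{V^\perp}$ meets $[0,C\tau^3]$.
\end{proposition}

\begin{proof}
We keep the notation of the proof of Proposition \ref{pro:gap}, again with $r_i=1$. The Biot--Savart potential of $w_i$ is defined up to a constant. Its gradient is bounded in $L^6$, and its Hessian in $L^2$, by $C\|w_i\|$. Subtracting its mean over $3B_i$ and cutting off, we find $A\in H^2(\R^3;\R^3)$ with
\[
\curl A=w_i\ \text{ in }2B_i,\qquad \|A\|_{H^2}\le C\|w_i\| .
\]
The points $p_{ij}$, $j\sim i$, are $\frac9{10}$-separated. Let $\zeta_j$ be standard cutoff functions around them with disjoint supports. We subtract from $A$ the gradient of $\sum_j\zeta_j(x)\,A(p_{ij})\cdot(x-p_{ij})$. This preserves both properties and achieves $A(p_{ij})=0$. In $N_j$ we have $|y|\le Ch_{ij}^{1/2}$. So the embedding of $H^2$ into $C^{0,1/2}$ gives $|A|^2\le Ch_{ij}^{1/2}\|w_i\|^2$ there, and
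\[
\int_{N_j}\frac{|A|^2}{h_{ij}^4}\le C\|w_i\|^2\int_{\R^2}h_{ij}^{-5/2}\,dy'\le C\tau^{-3}\|w_i\|^2 .
\]
The field $z_i=\curl(\phi_iA)$ is divergence free and equals $w_i$ in $B_i$. By \eqref{eq:cutoff}, and \eqref{eq:hardy} applied to $\nabla A$,
\[
\|z_i\|^2\le C\|A\|_{H^2}^2+C\sum_{j\sim i}\int_{N_j}\Big(\frac{|\nabla A|^2}{h_{ij}^2}+\frac{|A|^2}{h_{ij}^4}\Big)\le C\tau^{-3}\|w_i\|^2 .
\]
Inserting $z=\sum_iz_i$ in \eqref{eq:duality} proves the first assertion.

For the second we use the squeezing flow of lubrication theory. We take the notation of Section \ref{sec:layers} with $r=1$, $s=\kappa$ and $a=\kappa\tau\le1/2$. By scaling, there is $v_0\in H$ with $v_0=e_3$ in $\{|y|\le2a\}$ and $\|v_0\|^2\le Ca$. Let $v\in V^\perp$ equal $v_0$ in $B_+$ and $0$ in $B_-$. It exists by the construction above, and
\[
(Lv,v)=\|Q_+v_0\|^2\le Ca .
\]
Consider the gap $N=\{|y'|<a,\ |y_3|<h(y')\}$, where $h\le2a^2$. For $t<a$, the flux of $v$ through the cylinder $N\cap\{|y'|=t\}$ has modulus $\pi t^2$, because $v$ is divergence free. We integrate in $t$ and use that $v$ vanishes on the lower boundary of $N$. This gives
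\[
\frac{\pi a^3}3\le\int_N|v|\le4a^2\int_N|\partial_3v|\le4a^2|N|^{1/2}\|v\|\le Ca^4\|v\| .
\]
Hence $(Lv,v)\le Ca^3\|v\|^2$.
\end{proof}

The divergence results for the Poisson equation carry over as well.

\begin{proposition}\label{pro:stokesdiv}
For every configuration, the value of $\lambda_+$ for \eqref{eq:stokes} is at least its value for the Poisson equation. In particular, the method does not converge for \eqref{eq:stokes} if $D>1/2$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|_{\rm P}$ and $\|\cdot\|_{\rm S}$ for the dual norms of the two problems. The symbol of the projection onto divergence free fields has trace $2$. So $\sum_{k=1}^3\|fe_k\|_{\rm S}^2=2\|f\|_{\rm P}^2$ for scalar $f$. Let $f_i$ be finitely many scalar sources, where $f_i$ annihilates the functions that vanish in $B_i$. With $\lambda_+$ the Stokes constant,
\[
2\Big\|\sum_if_i\Big\|_{\rm P}^2=\sum_k\Big\|\sum_if_ie_k\Big\|_{\rm S}^2\le\lambda_+\sum_k\sum_i\|f_ie_k\|_{\rm S}^2=2\lambda_+\sum_i\|f_i\|_{\rm P}^2 .
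\]
This is the first assertion. If $D>1/2$, it gives $\lambda_+>2$ by Section \ref{sec:poisson}. Lemma \ref{lem:S} and the uniform boundedness principle then exclude convergence.
\end{proof}

\section{Conclusions}

For the scalar equations, the maximum principle reduces the convergence of the Method of Reflections to an estimate for the top of the spectrum of $L$. This led to the optimal capacity threshold for nearly touching and for dilute configurations, and to an exact criterion for finitely many balls without screening. The speed of Borel summation depends instead on the bottom of the spectrum, which under Condition \ref{cond} is controlled by the separation alone.

Some questions are not settled here. We have not determined $\Theta$, so for unequal radii the dilute threshold is only known to lie between $1/24$ and $1/(4\sqrt2\,\pi)$. The identity $\Theta=\sqrt2$ would strengthen Hales' theorem. For infinitely many balls with $D=1/2$, Theorem \ref{thm:dim} gives bounded partial sums but does not decide convergence. For the Stokes equations there is no maximum principle, and we have obtained only the necessary condition of Proposition \ref{pro:stokesdiv} for the convergence of the original series.

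\end{document}
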